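\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\LRV}{\mathcal{L}^{\mathrm{RV}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\ind}{ind}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Inscribed balls and descent]{Inscribed balls and descent for $p$-adic integrability}
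\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C98, 11U09; Secondary 11S40, 11S80}
\keywords{Descent for integrability, $p$-adic semi-algebraic sets, $K$-index, Serre-Poincar\'e series}

\begin{document}

\begin{abstract}
Cluckers and Stout proved that the integrability index of an existentially definable function cannot increase when a $p$-adic field is replaced by a finite extension. They did so by developing a cell decomposition that preserves existential formulas. We give a short proof which needs no control on quantifiers, and whose only non-elementary ingredient is Macintyre's classical description of $p$-adic definable sets. It yields a more general statement, on restricting an arbitrary semi-algebraic function to a subfield. Descent for the largest pole of the Serre-Poincar\'e series follows from the same estimate.
\end{abstract}

\maketitle

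\section{Introduction}\label{sec:intro}

Let $K \leq L$ be $p$-adic fields, that is, finite extensions of $\QQ_p$. Does the convergence of an integral over $L^m$ force the convergence of the corresponding integral over $K^m$? Measure theory gives no reason to expect this, as $K^m$ is a null set in $L^m$ when $K \neq L$. Cluckers and Stout \cite{CS25} showed that such descent does occur for functions defined by existential formulas. The purpose of this paper is to give a short proof of their theorem.

For a $p$-adic field $F$, we write $\cO_F$ for its valuation ring, $\cM_F$ for the maximal ideal and $q_F$ for the size of the residue field. The absolute value $\abs{\cdot}_F$ takes the value $q_F^{-1}$ on uniformizers. Integrals over $F^m$ are taken against the Haar measure $\mu_F$ with $\mu_F(\cO_F^m)=1$.

\subsection{}
The most concrete case concerns point counting. Let $f$ be a tuple of polynomials over $\cO_K$ in $m$ variables, and let $F$ be $K$ or $L$. Denote by $\tilde N_{n,F}$ the number of zeros of $f$ in $(\cO_F/\cM_F^n)^m$, and by $N_{n,F}$ the number of those which lift to a zero in $\cO_F^m$. The Poincar\'e and Serre-Poincar\'e series
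\[
\tilde P_{f,F}(T) = \sum_{n \geq 0} \frac{\tilde N_{n,F}}{q_F^{nm}}\, T^n,
\qquad
P_{f,F}(T) = \sum_{n \geq 0} \frac{N_{n,F}}{q_F^{n(m+1)}}\, T^n
\]
are rational functions, by work of Igusa, Meuser and Denef; see \cite{Meu81,Den84}. Substitute $T = q_F^{-s}$, and let $-\tilde\lambda_F(f)$ and $-\lambda_F(f)$ be the largest real parts of their poles in $s$, with the value $-\infty$ if there is no pole.

\begin{theorem}[Descent for largest poles, {\cite[Thms.~1.1, 7.13]{CS25}}]\label{th:poles}
One has $\lambda_L(f) \leq \lambda_K(f)$ and $\tilde\lambda_L(f) \leq \tilde\lambda_K(f)$.
\end{theorem}

Here and below, numbered references to \cite{CS25} are to the arXiv version of April 2023.

\subsection{}
We turn to the main theorem. Fix a $p$-adic field $K_0$, and let $F$ range over its finite extensions. Call a family of functions $f = (f_F \colon X_F \subseteq F^m \to F)_F$ \emph{existentially definable} if one existential formula, with parameters from $K_0$, defines the graphs of all the $f_F$. The formula may be taken in the language $\Lval$ of rings with a predicate for the valuation ring, or in the leading term language $\LRV$ of \cite{CS25}, which we recall in Section \ref{sec:RV}. The \emph{$F$-index} of $\abs{f}$ is
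\[
\ind^F_X(\abs{f}) \coloneqq \sup \Bigl\{ s > 0 \Bigm| \int_{X_F} \abs{f_F}_F^s \, d\mu_F < +\infty \Bigr\} \in [0,+\infty],
\]
where $\sup \emptyset = 0$.

\begin{theorem}[Descent for the $K$-index]\label{th:index}
Let $f$ be existentially definable and let $K_0 \leq K \leq L$. For every real $s>0$,
\[
\int_{X_L} \abs{f_L}_L^s \, d\mu_L < +\infty
\quad \Longrightarrow \quad
\int_{X_K} \abs{f_K}_K^s \, d\mu_K < +\infty.
\]
In particular, $\ind^L_X(\abs{f}) \leq \ind^K_X(\abs{f})$.
\end{theorem}

The last assertion is the main result of Cluckers and Stout \cite[Thms.~1.2, 7.6]{CS25}.

\subsection{}
As observed in \cite{CS25}, an existential definition guarantees that $f_K$ is a restriction of $f_L$. Our starting point is that nothing else about the definition matters. Call a set or function over $L$ \emph{semi-algebraic} if it is defined by any $\Lval$-formula with parameters from $L$.

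\begin{theorem}[Restriction to a subfield]\label{th:restriction}
Let $g \colon Y \subseteq L^m \to L$ be semi-algebraic, let $d = [L:K]$ and let $s>0$. Then
\[
\int_{Y} \abs{g}_L^s \, d\mu_L < +\infty
\quad \Longrightarrow \quad
\int_{Y \cap K^m} \abs{g}_L^{s/d} \, d\mu_K < +\infty.
\]
\end{theorem}

The exponent is the natural one, since $\abs{x}_L^{1/d} = \abs{x}_K$ for $x \in K$.

The idea of the proof is as follows. Suppose that the largest ball inside a semi-algebraic set $A \subseteq L$ has measure $\rho^d$. Then $\mu_L(A) \geq \rho^d$, trivially, while $\mu_K(A \cap K) \leq C\rho$ with $C$ uniform in semi-algebraic families. We can therefore trade one variable of integration for the radius of an inscribed ball, and the same radius serves for both fields. After $m$ steps, only a sum over a definable set of integer points is left. To contain a ball is not an existential condition as it stands, but this does no harm, because we only ever interpret the condition in $L$.

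\subsection{}
The only earlier proof of descent for the $K$-index that we know of is the one in \cite{CS25}. There, both integrals are computed from one cell decomposition, whose cells must be existentially definable so that they can be compared over $K$ and $L$. The construction of these cells takes up Sections 4--6 of that paper, and the resulting sums are estimated with results from \cite{CH18}. Our proof of Theorem \ref{th:restriction} consists of two lemmas and an induction, all in Section \ref{sec:measures}. Its one outside ingredient is Macintyre's theorem \cite{Mac76}, a statement about a single field which involves neither measures nor subfields. We do not recover the existential cell decomposition or the quantifier elimination results of \cite{CS25}, and we do not revisit their transfer of descent to large positive characteristic.

The two lemmas rest on known ideas. That a semi-algebraic subset of the line is controlled by finitely many points goes back to Cohen \cite{Coh69} and Denef \cite{Den84,Den86}; see \cite[\S 1]{Clu26} for a survey. Covering a set by balls around the roots of a polynomial is the classical way to prove sublevel estimates, and is used over local fields by Glazer and Hendel \cite[\S 2]{GH25}. That definable sets in the value group are Presburger sets is also well known, see \cite[Thm.~6]{Clu03}; we include a direct proof. What we add is the reduction to Theorem \ref{th:restriction}, and the induction on inscribed balls that proves it.

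\section{Valued fields and definable sets}\label{sec:conventions}

\subsection{Notation and conventions}
Fix $K \leq L$, of degree $d$ and ramification index $e$. Let $\abs{\cdot}$ be the extension of $\abs{\cdot}_K$ to an algebraic closure $\bar L$, so that $\abs{x}_L = \abs{x}^d$ on $L$. Choose a uniformizer $\varpi$ of $L$, normalize the valuation by $\ord \varpi = 1$, and put $\theta = \abs{\varpi}$. Then
\[
\theta^d = q_L^{-1} \leq \tfrac12, \qquad \theta^e = q_K^{-1}, \qquad \mu_L(a + \varpi^j \cO_L) = \theta^{dj}.
\]
A subset of $K$ of diameter at most $\rho > 0$ lies in a ball of $\mu_K$-measure at most $\rho$. For $A \subseteq U \times V$ and $v \in V$, we write $A(v) \subseteq U$ for the fiber over $v$.

\begin{definition}
A subset of $L^m \times \ZZ^k$ is \emph{semi-algebraic} if its preimage in $L^m \times (L^\times)^k$, under the map applying $\ord$ to the last $k$ coordinates, is semi-algebraic.
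\end{definition}

\subsection{Macintyre's theorem}
Let $G_M$ be the group of $M$-th powers in $L^\times$. By Hensel's lemma, there is $\varepsilon = \varepsilon(M) \in (0,1]$ such that
\begin{equation}\label{eq:hensel}
u \in L \text{ and } \abs{u-1} < \varepsilon \quad \Longrightarrow \quad u \in G_M.
\end{equation}
The following theorem is due to Macintyre \cite{Mac76} for $\QQ_p$. For finite extensions, see \cite[Thm.~5.6]{PR84} or \cite{Den86}.

\begin{theorem}[Macintyre]\label{th:mac}
Let $A \subseteq L^m$ be semi-algebraic. There are an integer $M \geq 1$ and nonzero polynomials $g_1,\dots,g_r$ over $L$ such that whether $x \in L^m$ belongs to $A$ depends only on the cosets $g_1(x)G_M, \dots, g_r(x)G_M$. Here $\{0\}$ counts as a coset.
\end{theorem}

The usual formulation is that $A$ is a Boolean combination of sets on which a given polynomial is an $n$-th power; take for $M$ a common multiple of the exponents $n$. Since $G_M$ is open and of finite index, semi-algebraic sets are Borel, and so are their intersections with $K^m$.

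\subsection{The language $\LRV$}\label{sec:RV}
This subsection only serves to cover the second language allowed in Theorem \ref{th:index}. For $\Lval$, Corollary \ref{cor:up} below is immediate, and a reader content with that language may go on to Section \ref{sec:measures}.

Let $F$ be $K$ or $L$. Besides the field sort with its ring language, $\LRV$ has for each $N \geq 1$ a sort $\RV_N = F^\times/(1+N\cM_F) \cup \{0\}$, with $0$, $1$ and multiplication. It has symbols for the natural maps $\rv_N \colon F \to \RV_N$ and, when $N$ divides $N'$, $\RV_{N'} \to \RV_N$. Write $\sum_i \rv_N(b_i)$ for the set of all $\rv_N(\sum_i b_i')$ with $\rv_N(b_i') = \rv_N(b_i)$. Unless all $b_i$ vanish, the sums $\sum_i b'_i$ fill exactly the ball
\begin{equation}\label{eq:sum}
\bigl\{ z \in F \bigm| \abs{z - \textstyle\sum_i b_i} < \abs{N} \max_i \abs{b_i} \bigr\}.
\end{equation}
The relation symbols of $\LRV$ are the following \cite[\S 2.3]{CS25}.
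\begin{enumerate}
\item $\rv_N(a) \mid \rv_N(b)$ means $\abs{b} \leq \abs{a}$.
\item $\oplus(\rv_N(a),\rv_N(b),\rv_N(c))$ means $\rv_N(c) \in \rv_N(a) + \rv_N(b)$.
\item Put $h(t) = \sum_{i=0}^r a_i t^i$ and $H = \max_{i \geq 1} \abs{a_i b^i}$. The Hensel predicate $P_{N,r}(\rv_N(b), \rv_{N^2}(a_0), \dots, \rv_{N^2}(a_r))$ means that $b \neq 0$, $h \neq 0$, and
\begin{enumerate}
\item all elements of $\sum_{i \geq 1} \rv_N(i a_i b^{i-1})$ have absolute value at least $\abs{N}H/\abs{b}$,
\item $0 \in \sum_{i \geq 0} \rv_{N^2}(a_i c^i)$ for some $c \in b(1+N\cM_F)$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{le:translate}
Replace the $\RV_N$-variables of an atomic $\LRV$-formula by terms $\rv_N(y)$, for new field variables $y$. The result is equivalent to a Boolean combination, independent of $F$, of inequalities $\abs{g_1} \leq \abs{g_2}$ between polynomials over $\ZZ$.
\end{lemma}

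\begin{proof}
Every term of sort $\RV_N$ becomes $\rv_N$ of a polynomial. The cases of equality in $F$ and of the relation $\mid$ are clear. Next, $\rv_N(a) = \rv_N(b)$ says that $a=b=0$ or $\abs{a-b} < \abs{Na}$. By \eqref{eq:sum} applied to $a,b,-c$, relation (2) says that $a=b=c=0$ or $\abs{a+b-c} < \abs{N}\max(\abs{a},\abs{b},\abs{c})$.

We claim that relation (3) is equivalent to
\begin{equation}\label{eq:P}
\abs{b h'(b)} \geq \abs{N} H \quad \text{and} \quad \abs{h(b)} < \abs{N b h'(b)}.
\end{equation}
Both fail if $H = 0$, so let $H>0$. By \eqref{eq:sum}, condition (a) is equivalent to the first inequality, which we now assume. Again by \eqref{eq:sum}, condition (b) asks that $\abs{h(c)} < \abs{N}^2 \max(H,\abs{a_0})$ for some $c \in b(1+N\cM_F)$. We may replace the maximum by $H$, since if $\abs{a_0} > H$, then $\abs{h(c)} = \abs{a_0}$ and both versions fail. As $\abs{N}^2 H \leq \abs{Nbh'(b)}$, Taylor expansion gives
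\[
h(b(1+Nt)) = h(b) + N b h'(b) \bigl(t + t^2 Q(t)\bigr) \quad \text{with } Q \in \cO_F[t].
\]
By Hensel's lemma, $t + t^2Q(t)$ maps $\cM_F$ onto itself. So the values $h(c)$ fill the ball $h(b) + Nbh'(b)\cM_F$. If the second inequality of \eqref{eq:P} holds, then this ball contains $0$, and (b) holds. Otherwise, all its elements have absolute value $\abs{h(b)} \geq \abs{N}^2H$, and (b) fails.
\end{proof}

\begin{corollary}\label{cor:up}
Let $\varphi(x)$ be an existential formula of $\Lval$ or $\LRV$, with parameters from $K$ and free variables in the field sort. Then $\varphi(K)$ and $\varphi(L)$ are semi-algebraic over $K$ and $L$ respectively, and $\varphi(K) \subseteq \varphi(L)$.
\end{corollary}

\begin{proof}
The maps $\rv_N$ are surjective. Hence, by Lemma \ref{le:translate}, $\varphi(x)$ is equivalent in both fields to one formula $\exists y\, \psi(x,y)$, where $y$ is a tuple of field variables and $\psi$ is a Boolean combination of inequalities $\abs{g_1} \leq \abs{g_2}$ between polynomials over $K$. Such inequalities are $\Lval$-definable, and at a point with coordinates in $K$ they have the same truth value in $K$ and in $L$.
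\end{proof}

For $\LRV$, the inclusion $\varphi(K) \subseteq \varphi(L)$ is obtained in a different way in \cite[Prop.~3.1]{CS25}.

\section{Comparison of measures}\label{sec:measures}

We first treat one variable, then no variables, and then combine the two cases by induction. All sums and integrals take values in $[0,+\infty]$.

\subsection{Inscribed balls}

\begin{lemma}\label{le:balls}
Let $A \subseteq L \times (L^m \times \ZZ^k)$ be semi-algebraic. For $y \in L^m \times \ZZ^k$, put
\[
J(y) \coloneqq \{ j \in \ZZ \mid a + \varpi^j \cO_L \subseteq A(y) \text{ for some } a \in L \}.
\]
There is a constant $C>0$ such that, for all $y$,
\[
\sum_{j \in J(y)} \theta^{dj} \leq 2\, \mu_L(A(y))
\qquad \text{and} \qquad
\mu_K(A(y) \cap K) \leq C \sum_{j \in J(y)} \theta^{j}.
\]
\end{lemma}

\begin{proof}
The set $J(y)$ is empty, all of $\ZZ$, or of the form $\ZZ_{\geq j_0}$. In each case the first inequality is clear, since $\theta^d \leq 1/2$.

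For the second, we may assume $k=0$, by replacing each integer parameter $n_i$ by $\varpi^{n_i}$. Take $M$ and $g_i(t,y)$ for $A$ as in Theorem \ref{th:mac}, and $\varepsilon$ as in \eqref{eq:hensel}. Given $y$, let $Z \subseteq \bar L$ consist of the roots of those $g_i(\cdot,y)$ that are not identically zero. Then $\# Z \leq D$, for some $D \geq 1$ independent of $y$.

Suppose that $t \in A(y)$ satisfies $\abs{t - z} > \theta^j/\varepsilon$ for all $z \in Z$, and let $t' \in t + \varpi^j\cO_L$. If $g_i(\cdot,y)$ is not identically zero, then
\[
\frac{g_i(t',y)}{g_i(t,y)} = \prod_{z} \Bigl( 1 + \frac{t'-t}{t-z} \Bigr),
\]
where $z$ runs over its roots, with multiplicity. This is an element of $L$ at distance less than $\varepsilon$ from $1$, so it lies in $G_M$. Hence $t' \in A(y)$, which shows that $j \in J(y)$.

Consequently, if $j \notin J(y)$, then every point of $A(y)$ is within $\theta^j/\varepsilon$ of a point of $Z$. By the ultrametric inequality, $A(y) \cap K$ is then covered by at most $D$ subsets of $K$ of diameter at most $\theta^j/\varepsilon$. Thus
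\[
\mu_K(A(y) \cap K) \leq D \theta^j/\varepsilon \qquad \text{for all } j \notin J(y).
\]
Take $j = j_0 - 1$ if $J(y) = \ZZ_{\geq j_0}$, and let $j \to +\infty$ if $J(y)$ is empty. If $J(y) = \ZZ$, there is nothing to prove. So $C = D/(\theta\varepsilon)$ works.
\end{proof}

\subsection{A lemma on sums over $\ZZ^k$}

\begin{lemma}\label{le:sums}
Let $S \subseteq \ZZ^k$ be semi-algebraic and let $\ell \colon \RR^k \to \RR$ be linear. If $\sum_{n \in S} \tau^{\ell(n)}$ converges for one $\tau \in (0,1)$, then it converges for all $\tau \in (0,1)$.
\end{lemma}

\begin{proof}
We first show that $S$ is a finite union of sets
\begin{equation}\label{eq:piece}
Q \cap (a + M\ZZ^k),
\end{equation}
where $a \in \ZZ^k$ and $Q \subseteq \RR^k$ is given by finitely many inequalities $\gamma \cdot x \geq b$ with $\gamma \in \ZZ^k$ and $b \in \ZZ$.

Take $M$ and $g_i$ for $\ord^{-1}(S) \subseteq L^k$ as in Theorem \ref{th:mac}. As $\cO_L^\times$ is uncountable, we can choose $u_1,\dots,u_k \in \cO_L^\times$ that are algebraically independent over the field generated by $\varpi$ and the coefficients of the $g_i$. Whether $n \in S$ depends only on the cosets $g_i(u\varpi^n)G_M$, where $u\varpi^n = (u_1\varpi^{n_1},\dots,u_k\varpi^{n_k})$.

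Let $g = \sum_{\alpha \in I} c_\alpha y^\alpha$ be one of the $g_i$, with all $c_\alpha \neq 0$. Let $W$ be the compact set of tuples $(w_\alpha)_{\alpha \in I}$ with entries in $\{0,1,\varpi,\varpi^2,\dots\}$ and with at least one entry equal to $1$. By the choice of $u$, the linear form $\sigma(w) = \sum_\alpha c_\alpha u^\alpha w_\alpha$ has no zero on $W$, so $\abs{\sigma}$ has a positive lower bound there. By \eqref{eq:hensel}, there is thus $c \geq 1$ such that, for $w \in W$, the coset $\sigma(w)G_M$ depends only on $w$ modulo $\varpi^c$. Now, if $\beta \in I$ minimizes $\beta \cdot n$, then
\[
g(u\varpi^n) = \varpi^{\beta \cdot n} \sigma(w), \qquad \text{where } w = (\varpi^{(\alpha - \beta) \cdot n})_{\alpha \in I} \in W.
\]
Hence the coset of $g(u\varpi^n)$ is determined by $n$ modulo $M$ and by the truth values of the inequalities $(\alpha - \beta)\cdot n \geq b$, for $\alpha,\beta \in I$ and $b = 0,\dots,c$. On $\ZZ^k$, the negation of such an inequality is again of the required form. This gives the decomposition.

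We may now assume that $S$ is a nonempty set of the form \eqref{eq:piece}. Let $R$ be the cone given by the corresponding inequalities $\gamma \cdot x \geq 0$. Being a rational polyhedral cone, $R$ is generated by finitely many nonzero integer vectors. If one of them, say $v$, has $\ell(v) \leq 0$, then for $n \in S$ the points $n, n+Mv, n+2Mv,\dots$ lie in $S$, and the sum diverges for every $\tau$. Otherwise, $\ell>0$ on $R \setminus \{0\}$. Every limit of vectors $n/\norm{n}$ with $n \in S$ and $\norm{n} \to \infty$ is a unit vector in $R$. So, by compactness, there is $\delta>0$ such that $\ell(n) \geq \delta\norm{n}$ for all but finitely many $n \in S$, and the sum converges for every $\tau$.
\end{proof}

\subsection{Several variables}

\begin{proposition}\label{prop:main}
Let $A \subseteq L^m \times \ZZ^k$ be semi-algebraic and let $\ell \colon \RR^k \to \RR$ be linear. Then
\[
\sum_{n \in \ZZ^k} \theta^{d\ell(n)} \mu_L(A(n)) < +\infty
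\quad \Longrightarrow \quad
\sum_{n \in \ZZ^k} \theta^{\ell(n)} \mu_K(A(n) \cap K^m) < +\infty.
\]
\end{proposition}

\begin{proof}
We use induction on $m$, for all $k$ and $\ell$ at once. For $m=0$, the two sums are $\sum_{n \in A} \theta^{d\ell(n)}$ and $\sum_{n \in A} \theta^{\ell(n)}$, and Lemma \ref{le:sums} applies.

For $m \geq 1$, view $A$ as a subset of $L \times (L^{m-1} \times \ZZ^k)$, and take $J$ and $C$ from Lemma \ref{le:balls}. The set
\[
B \coloneqq \{ (x,n,j) \in L^{m-1} \times \ZZ^{k} \times \ZZ \mid j \in J(x,n) \}
\]
is semi-algebraic, as it is defined by $\exists a\, \forall t\, (\ord(t-a) \geq j \to (t,x,n) \in A)$. Put $y = (x,n)$ in Lemma \ref{le:balls}. Integrate the first inequality over $x \in L^{m-1}$ and the second over $x \in K^{m-1}$, and sum over $n$ with weights $\theta^{d\ell(n)}$ and $\theta^{\ell(n)}$, respectively. By Tonelli's theorem,
\begin{align*}
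\sum_{n,j} \theta^{d(\ell(n)+j)} \mu_L(B(n,j)) &\leq 2 \sum_n \theta^{d\ell(n)} \mu_L(A(n)), \\
\sum_n \theta^{\ell(n)} \mu_K(A(n) \cap K^m) &\leq C \sum_{n,j} \theta^{\ell(n)+j} \mu_K(B(n,j) \cap K^{m-1}).
\end{align*}
The first line is finite by assumption. The induction hypothesis, applied to $B$ and the linear form $\ell(n)+j$, shows that the second line is finite as well.
\end{proof}

\section{Descent for the $K$-index}\label{sec:descent}

\subsection{Integrals of definable functions}

\begin{proof}[Proof of Theorem \ref{th:restriction}]
Apply Proposition \ref{prop:main} to
\[
A = \{ (x,n) \in Y \times \ZZ \mid \ord g(x) = n \}, \qquad \ell(n) = sn.
\]
On $A(n)$ we have $\abs{g}_L = \theta^{dn}$, and the zeros of $g$ contribute to neither integral. So the two sums are the two integrals in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:index}]
Apply Corollary \ref{cor:up} to the formula defining the graph of $f$. It shows that $f_K$ and $f_L$ are semi-algebraic over their respective fields, hence measurable, that $X_K \subseteq X_L \cap K^m$, and that $f_K = f_L$ on $X_K$. Therefore
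\[
\int_{X_K} \abs{f_K}_K^s \, d\mu_K \leq \int_{X_L \cap K^m} \abs{f_L}_L^{s/d} \, d\mu_K,
\]
and the implication follows from Theorem \ref{th:restriction}. Taking the supremum over $s$ gives the inequality of indices.
\end{proof}

\begin{remark}
The local form of descent \cite[Cor.~7.7]{CS25} follows in the same way. If $\abs{f_L}_L^s$ is integrable near a point $P \in X_K$, apply Theorem \ref{th:restriction} with $Y = X_L \cap (P + \varpi^j\cO_L^m)$, for large $j$, to see that $\abs{f_K}_K^s$ is integrable near $P$.
\end{remark}

\subsection{Application to the Poincar\'e and Serre-Poincar\'e series}

\begin{proof}[Proof of Theorem \ref{th:poles}]
For $F \in \{K,L\}$ and $n \geq 0$, let $E_{n,F}$ be the set of $x \in \cO_F^m$ that are congruent modulo $\cM_F^n$ to a zero of $f$ in $\cO_F^m$. Then $\mu_F(E_{n,F}) = N_{n,F}\, q_F^{-nm}$, so that for real $s$,
\[
P_{f,F}(q_F^{-s}) = \sum_{n \geq 0} q_F^{-(s+1)n} \mu_F(E_{n,F}).
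\]
Apply Proposition \ref{prop:main} to the semi-algebraic set $A = \{(x,n) \mid n \geq 0,\ x \in E_{n,L}\}$ and to $\ell(n) = (s+1)n$. The first sum of the proposition is $P_{f,L}(q_L^{-s})$. Since $E_{n,K} \subseteq E_{en,L} \cap K^m$ and $\theta^e = q_K^{-1}$, the terms of the second sum whose index is divisible by $e$ add up to at least $P_{f,K}(q_K^{-s})$. So the series for $K$ converges at $s$ whenever the series for $L$ does.

The radius of convergence of a rational power series is the smallest modulus of a pole. Hence $-\lambda_F(f)$ is the infimum of the real $s$ at which the series for $F$ converges, and we obtain $-\lambda_K(f) \leq -\lambda_L(f)$. For $\tilde\lambda$, repeat the argument with $E_{n,F} = \{ x \in \cO_F^m \mid f(x) \equiv 0 \bmod \cM_F^n \}$ and $\ell(n) = sn$.
\end{proof}

\end{document}
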